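\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm,amscd}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{teoalpha}{Theorem}
\renewcommand{\theteoalpha}{\Alph{teoalpha}}

\newcommand{\cx}{{\mathbb C}}
\newcommand{\rat}{{\mathbb Q}}
\newcommand{\integ}{{\mathbb Z}}
\newcommand{\Kb}{{\overline K}}
\newcommand{\et}{{\text{\rm\'et}}}
\newcommand{\tors}{{\mathrm{tors}}}
\DeclareMathOperator{\coniveau}{N}
\DeclareMathOperator{\A}{A}
\DeclareMathOperator{\chow}{CH}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\spec}{Spec}

\begin{document}

\title{Distinguished models of intermediate Jacobians via Picard varieties}
\author{Claude}
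\date{Autonomous unpublished manuscript}

\begin{abstract}
Achter, Casalaina-Martin and Vial proved that the algebraic part of an
intermediate Jacobian descends to any field of definition, compatibly with
the Abel--Jacobi map, and that a correspondence identifies the first
cohomology of this model with a direct summand given by the coniveau
filtration. We give a short proof of the full statement. The main step is to
show, before constructing any model, that the kernel of the Abel--Jacobi map
on algebraically trivial cycles is stable under field automorphisms. Bloch's
map, rigidity of torsion cycles, regular homomorphisms and motivated cycles
are not needed.
\end{abstract}

\maketitle

For a complex projective manifold $X$ and an integer $n\ge 0$, write
$\A^{n+1}(X)\subseteq\chow^{n+1}(X)$ for the group of algebraically trivial
cycle classes of codimension $n+1$. Integration over bounding chains defines
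Griffiths' \emph{Abel--Jacobi map}
\[
AJ:\A^{n+1}(X)\longrightarrow J^{2n+1}(X)
\]
to the \emph{intermediate Jacobian}. The target is in general only a complex
torus, but the image $J^{2n+1}_a(X)$ is an abelian variety. For divisors it
is the Picard variety and for zero-cycles it is the Albanese variety, and both
of these exist over any field over which $X$ is defined. Achter,
Casalaina-Martin and Vial extended this to all codimensions. The purpose of
this note is to give a simpler proof of their theorem.

\begin{teoalpha}[{\cite[Thm.~A]{ACMV20}}]\label{T:main}
Let $K$ be a subfield of $\cx$, let $X$ be a smooth projective variety over
$K$, and let $n\ge 0$. There is a unique model $J$ of $J^{2n+1}_a(X_\cx)$ over
$K$ for which
\[
AJ:\A^{n+1}(X_\cx)\longrightarrow J(\cx)
\]
commutes with $\aut(\cx/K)$. Furthermore, there is a class
$\Gamma\in\chow^{\dim J+n}(J\times_KX)$ such that, for every prime $\ell$,
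\[
\Gamma_*:H^1(J_\Kb,\rat_\ell)\longrightarrow H^{2n+1}(X_\Kb,\rat_\ell(n))
\]
is a split injection of $\gal(K)$-representations whose image is
$\coniveau^nH^{2n+1}(X_\Kb,\rat_\ell(n))$.
\end{teoalpha}

Here a \emph{model} is an abelian variety $J/K$ together with an isomorphism
$J_\cx\cong J^{2n+1}_a(X_\cx)$, and uniqueness is up to a unique compatible
isomorphism. The model in the theorem is called the \emph{distinguished
model}.
\medskip

The argument below is simpler than that of \cite{ACMV20} in three respects\,:

1.~In \cite{ACMV20} the model is built first, and equivariance is then
established in stages. On torsion cycles it comes from Bloch's map and
Lecomte's rigidity theorem. The passage to all cycles uses Roitman's theorem,
the parametrization of algebraically trivial cycles by abelian varieties
over $K$, the $\cx/\Kb$-trace, and base change for regular homomorphisms. A
gap in the proof of equivariance was later repaired in
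\cite[Thm.~9.1]{ACMV23}. We reverse the order and prove first that $\ker AJ$
is stable under $\aut(\cx/K)$ (Proposition~\ref{P:kernel}). That statement
concerns one cycle at a time, so the cycle can be written as the push-forward
of a line bundle on a variety that \emph{need not be defined over $K$ or
$\Kb$}. Kummer theory on that variety then replaces all of the tools just
listed. Descent from $\cx$ to $K$ and equivariance on all cycles follow in a
few lines.

2.~In \cite{ACMV20} the intermediate Jacobian is dominated by the Jacobian of
a pointed, geometrically integral curve over $K$. Producing the curve takes
Bertini theorems, the Lefschetz standard conjecture in degree one, and an
appendix on geometrically disconnected curves. We use the Picard variety of a
possibly disconnected variety mapping to $X$, and none of these steps arises.

3.~The splitting is deduced in \cite{ACMV20} from Andr\'e's theory of
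motivated cycles \cite{Andre}. We take the orthogonal complement for an
explicit Galois-equivariant bilinear form.
\medskip

Several ideas are taken from earlier work. The description of $J^{2n+1}_a$
through Picard varieties and Gysin maps appears in M.~Saito
\cite[\S\S3.9--3.10]{Saito}, where a model is obtained after possibly
enlarging the ground field. Descending a quotient of an abelian variety by
reading off the torsion of the kernel in \'etale cohomology is the method of
\cite[\S2.2]{ACMV20}. Hassett and Tschinkel \cite[\S4.2]{HT} sketch a shorter
version of that construction, with restriction of scalars and
$\rat_\ell/\integ_\ell$-coefficients\,; their sketch does not treat
equivariance on arbitrary complex cycles, the correspondence, or the
splitting. Kernels attached to conjugate curves are compared in the proof of
\cite[Prop.~3.1]{ACMV19}. The invariance of $\ker AJ$ is recorded in
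\cite[Cor.~3.3, Rem.~3.4]{ACMV19}, in a development that starts from
Theorem~\ref{T:main}, as does the descent of Walker's Abel--Jacobi map in
\cite{ACMV22}. Splitting by a polarization is the classical mechanism behind
semisimplicity in \cite[\S6]{DM} and \cite{Andre}, and is applied to the
coniveau filtration on Betti cohomology in \cite[\S1]{Vial}. What is added
here is the direct proof of the invariance of $\ker AJ$, and the resulting
short route to the whole theorem.

In \S\ref{S:Pic} we find a Picard variety over $K$ that dominates
$J^{2n+1}_a(X_\cx)$. The proof of Theorem~\ref{T:main} then has three parts\,:
the model (\S\ref{S:descent}), the correspondence (\S\ref{S:corr}), and the
splitting (\S\ref{S:split}). No result of the papers discussed above is used.

\medskip
\noindent\textbf{Conventions.}
Varieties need not be connected. We write $\Kb$ for the algebraic closure of
$K$ in $\cx$, and put $\gal(K)=\gal(\Kb/K)$ and $G=\aut(\cx/K)$. For
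$\sigma\in G$, the base change along $\sigma$ of a complex variety, morphism,
point or cycle is denoted by prefixing $\sigma$\,; note that
$\sigma X_\cx=X_\cx$. The coniveau filtration is given by
\[
\coniveau^nH^i(X_\Kb,\rat_\ell)=\sum_W\ker\big(H^i(X_\Kb,\rat_\ell)\to
H^i((X\smallsetminus W)_\Kb,\rat_\ell)\big),
\]
where $W$ runs over the closed subsets of $X$ of codimension at least $n$.

If Theorem~\ref{T:main} holds for the connected components $X_i$ of $X$, it
holds for $X$\,: take $J=\prod J_i$, and add the push-forwards of the
$\Gamma_i$ along $J_i\times X_i\hookrightarrow J\times X$. We therefore assume
that $X$ has pure dimension $d$. We also assume $n<d$, since otherwise all the
groups in question vanish.

Besides resolution of singularities, basic Hodge theory and the basic theory of
abelian varieties, we use the following classical facts.
\begin{enumerate}
\item[(F1)] If $Y$ is smooth and projective over a field of characteristic
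zero, then $\pic^0_Y$ is an abelian variety whose formation commutes with
change of field \cite[Ch.~8]{BLR}. Over $\cx$ its group of points is
$\A^1(Y)=J^1(Y)$. A correspondence between complex projective manifolds acts
on integral cohomology, hence on intermediate Jacobians, and this action
commutes with the Abel--Jacobi maps \cite[Ch.~12]{Voisin}.

\item[(F2)] If $W$ is a closed subvariety of pure codimension $n$ in a complex
projective manifold $M$, and $\widetilde W\to W$ is a resolution, then
\[
H^{i-2n}(\widetilde W,\rat(-n))\longrightarrow H^i(M,\rat)\longrightarrow
H^i(M\smallsetminus W,\rat)
\]
is exact \cite[Cor.~8.2.8]{Deligne}.

\item[(F3)] With finite or $\ell$-adic coefficients, \'etale cohomology is
invariant under change of algebraically closed ground field of characteristic
zero, and over $\cx$ it agrees with Betti cohomology. These identifications
respect pull-backs, cup products, Gysin maps and cycle classes
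\cite[Exp.~XI, XVI, XVIII]{SGA4}.

\item[(F4)] If $M$ is a variety over $K$, a Zariski closed subset of $M(\cx)$
that is stable under $G$ is the set of complex points of a unique reduced
closed subscheme of $M$ \cite[Prop.~16.8]{MilneAG}.
\end{enumerate}

\section{A result on Picard varieties}\label{S:Pic}

By a \emph{test morphism} we mean a morphism $g:T\to X_\cx$, where $T$ is a
smooth projective complex variety of pure dimension $d-n$. By (F1), the map
\[
\psi_g:=AJ\circ g_*:\pic^0_T(\cx)\longrightarrow J^{2n+1}(X_\cx)
\]
is the homomorphism of complex tori induced by the Gysin map
$H^1(T,\integ(1))\to H^{2n+1}(X_\cx,\integ(n+1))$. Its image is therefore the
subtorus whose rational first homology is the sub-Hodge structure
\[
V_g:=g_*H^1(T,\rat(1))\ \subseteq\ V:=H^{2n+1}(X_\cx,\rat(n+1)).
\]
A \emph{test morphism over $K$} is a $K$-morphism $f:Y\to X$, where $Y$ is
smooth and projective of pure dimension $d-n$ over $K$. We then write $\psi_f$
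and $V_f$ for $\psi_{f_\cx}$ and $V_{f_\cx}$. The goal of this section is the
following.

\begin{pro}\label{P:Pic}
There is a test morphism $f:Y\to X$ over $K$ such that
\begin{enumerate}
\item[(a)] the image of $\psi_f$ is $J^{2n+1}_a(X_\cx)$\,;
\item[(b)] for every prime $\ell$, the comparison isomorphism identifies
$V_f\otimes\rat_\ell$ with $\coniveau^nH^{2n+1}(X_\Kb,\rat_\ell(n+1))$.
\end{enumerate}
\end{pro}

We first recall why test morphisms account for all algebraically trivial
cycles.

\begin{lem}\label{L:push}
Every $\alpha\in\A^{n+1}(X_\cx)$ is of the form $g_*L$, for a test morphism
$g:T\to X_\cx$ and a class $L\in\pic^0_T(\cx)$.
\end{lem}

\begin{proof}
Classes of this form make up a subgroup, as one sees by taking disjoint
unions. The group $\A^{n+1}(X_\cx)$ is generated by the classes $Z_a-Z_b$,
where $a,b$ are points of a connected smooth projective curve $C$, and
$Z\subseteq C\times X_\cx$ is an integral subvariety of dimension $d-n$
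dominating $C$ \cite[Ex.~10.3.2]{Fulton}. Let $T\to Z$ be a projective
resolution, with projections $p:T\to C$ and $g:T\to X_\cx$. The projection
formula gives $Z_a-Z_b=g_*p^*([a]-[b])$, and $p^*([a]-[b])$ lies in
$\pic^0_T(\cx)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:Pic}]
Choose a test morphism $f$ over $K$ with $\dim V_f$ maximal. Since
$V_{f\sqcup f'}=V_f+V_{f'}$, we have $V_{f'}\subseteq V_f$ for every test
morphism $f'$ over $K$.

(a) By Lemma~\ref{L:push}, it suffices to show that $V_g\subseteq V_f$ for
every test morphism $g:T\to X_\cx$. Spread $g$ out over a smooth finitely
generated $\Kb$-subalgebra $R\subseteq\cx$. This gives a smooth projective
family $\mathcal T\to S=\spec R$ of relative dimension $d-n$ and a morphism
$\mathcal T\to X_\Kb$. Each $s\in S(\cx)$ yields a test morphism $g_s$, and the
point given by $R\subseteq\cx$ yields $g$. Under Poincar\'e duality, $V_{g_s}$
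is the image of the map induced by $g_s$ on rational homology in degree
$2(d-n)-1$. By Ehresmann's theorem and homotopy invariance, this image is
locally constant in $s$. As $S$ is integral and $\Kb$ is algebraically closed,
$S(\cx)$ is connected and contains a point $s\in S(\Kb)$. Thus $V_g=V_{g_s}$.

Now $g_s$ comes from a morphism $T'\to X_{K'}$ over a finite extension
$K'\subseteq\Kb$ of $K$. The composite $f':T'\to X_{K'}\to X$ is a test
morphism over $K$, and $T'\times_{K'}\cx$ is a union of connected components
of $T'\times_K\cx$. Hence $V_{g_s}\subseteq V_{f'}\subseteq V_f$.

(b) For a closed subset $W\subseteq X$, let $V_W$ be the kernel of the
restriction of $V$ to $(X\smallsetminus W)_\cx$. By (F3) we must show that
$V_f=\sum_WV_W$, where $W$ has codimension at least $n$. Taking $W=f(Y)$ gives
$V_f\subseteq V_W$. Conversely, any $W$ in the sum lies in a closed
$W'\subseteq X$ of pure codimension $n$. A projective resolution of $W'$
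defines a test morphism $f'$ over $K$, and (F2) gives
$V_W\subseteq V_{W'}=V_{f'}\subseteq V_f$.
\end{proof}

From now on we fix $f:Y\to X$ as in Proposition~\ref{P:Pic} and put
$P=\pic^0_Y$, an abelian variety over~$K$.

\section{Proof of Theorem \ref{T:main}\,: Part I, descent and equivariance}
\label{S:descent}

This section proves the first assertion of Theorem~\ref{T:main}, in the
following form.

\begin{teo}\label{T:descent}
There is a unique model $J$ of $J^{2n+1}_a(X_\cx)$ over $K$ for which $AJ$ is
$G$-equivariant. The map $\psi_f$ descends to a surjective homomorphism
$q:P\to J$ over $K$.
\end{teo}

\subsection{The kernel of the Abel--Jacobi map}
For any test morphism $g:T\to X_\cx$, the kernel of $\psi_g$ is a closed
analytic subgroup of the projective variety $\pic^0_T$. It is Zariski closed
by Chow's theorem. It is also a compact abelian Lie group, hence the product
of a real torus and a finite group, so its torsion points are dense in it.

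\begin{pro}\label{P:kernel}
Let $\alpha\in\A^{n+1}(X_\cx)$ and $\sigma\in G$. If $AJ(\alpha)=0$, then
$AJ(\sigma\alpha)=0$.
\end{pro}

\begin{proof}
Write $\alpha=g_*L$ as in Lemma~\ref{L:push}, so that $L\in\ker\psi_g$. We
first describe the torsion of $\ker\psi_g$ algebraically. The torsion subgroup
of $J^{2n+1}(X_\cx)$ is the cokernel of
$H^{2n+1}(X_\cx,\integ(n+1))\to V$. By the long exact sequence of
$0\to\integ\to\rat\to\rat/\integ\to0$, it injects into
$H^{2n+1}(X_\cx,\rat/\integ(n+1))$. The same applies to $J^1(T)$. As Gysin maps
are natural in the coefficients, we get a commutative square with injective
horizontal arrows
\[
\begin{CD}
\pic^0_T(\cx)_\tors @>{\kappa}>> H^1(T,\rat/\integ(1))\\
@V{\psi_g}VV @VV{g_*}V\\
J^{2n+1}(X_\cx)_\tors @>>> H^{2n+1}(X_\cx,\rat/\integ(n+1)).
\end{CD}
\]
The sequence $0\to\integ(1)\to\rat(1)\xrightarrow{\exp}\mu_\infty\to0$ is
contained in the exponential sequence of $T$. Hence $\kappa$ is the restriction
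of the Kummer isomorphism $\pic(T)_\tors\cong H^1_\et(T,\mu_\infty)$. By (F3),
a torsion point $M$ of $\pic^0_T$ therefore satisfies
\begin{equation}\label{E:torsion}
\psi_g(M)=0\quad\Longleftrightarrow\quad
g_*\kappa(M)=0\ \text{ in }H^{2n+1}_\et(X_\cx,\rat/\integ(n+1)).
\end{equation}

Now consider the test morphism $\sigma g:\sigma T\to X_\cx$ and the set
\[
E=\{M\in\pic^0_T(\cx)\ :\ \psi_{\sigma g}(\sigma M)=0\}.
\]
This set is Zariski closed, being the conjugate under $\sigma^{-1}$ of the
Zariski closed subset $\ker\psi_{\sigma g}$ of
$\pic^0_{\sigma T}=\sigma\pic^0_T$. Base change along $\sigma$ commutes with
Kummer and Gysin maps in \'etale cohomology. So \eqref{E:torsion}, applied to
$g$ and to $\sigma g$, shows that $E$ contains the torsion points of
$\ker\psi_g$. These are dense in $\ker\psi_g$, and thus $L\in E$. We conclude
that
\[
AJ(\sigma\alpha)=AJ\big((\sigma g)_*\,\sigma L\big)
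=\psi_{\sigma g}(\sigma L)=0.\qedhere
\]
\end{proof}

\subsection{Descending from $\cx$ to $K$}

\begin{proof}[Proof of Theorem \ref{T:descent}]
Since $f$ is defined over $K$, the homomorphism
$f_*:P(\cx)\to\A^{n+1}(X_\cx)$ is $G$-equivariant. By
Proposition~\ref{P:kernel}, the Zariski closed subgroup
$\ker\psi_f=(f_*)^{-1}(\ker AJ)$ is stable under $G$. By (F4) it equals
$B(\cx)$ for a reduced closed subscheme $B\subseteq P$, which is a subgroup
scheme because $B_\cx$ is one. Let
\[
q:P\longrightarrow J:=P/B
\]
be the quotient. By Proposition~\ref{P:Pic}(a), $\psi_f$ induces an
isomorphism $J_\cx\cong J^{2n+1}_a(X_\cx)$. This makes $J$ a model, with
$AJ\circ f_*=q$ on $P(\cx)$.

Let $\alpha\in\A^{n+1}(X_\cx)$ and $\sigma\in G$. Choose $L\in P(\cx)$ with
$q(L)=AJ(\alpha)$. Then $\alpha-f_*L$ lies in $\ker AJ$, and by
Proposition~\ref{P:kernel} so does $\sigma\alpha-f_*(\sigma L)$. Therefore
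\[
AJ(\sigma\alpha)=q(\sigma L)=\sigma q(L)=\sigma AJ(\alpha).
\]

Finally, let $J'$ be another model for which $AJ$ is equivariant. Since $AJ$
is surjective, the isomorphism $J_\cx\cong J^{2n+1}_a(X_\cx)\cong J'_\cx$ is
$G$-equivariant on points. By (F4), applied to its graph, it comes from a
unique isomorphism over $K$.
\end{proof}

\section{Proof of Theorem \ref{T:main}\,: Part II, the correspondence}
\label{S:corr}

We next obtain $\Gamma$ from a Poincar\'e bundle on $P\times Y$. Put
$r=\dim J$.

\begin{pro}\label{P:corr}
There is a class $\Gamma\in\chow^{r+n}(J\times_KX)$ such that
$\Gamma_*:H^1(J_\cx,\rat(1))\to V$ is injective with image $V_f$.
\end{pro}

\begin{proof}
If $r=0$, then $V_f=0$ and we take $\Gamma=0$. Assume $r\ge1$. By Poincar\'e
reducibility over $K$ \cite[Prop.~12.1]{MilneAV}, there are a $K$-homomorphism
$u:J\to P$ and an integer $m\ge1$ with $q\circ u=[m]$.

Let $\mathcal P$ be a Poincar\'e bundle on $(P\times_KY)_\Kb$, that is, a line
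bundle whose restriction to $\{a\}\times Y_\Kb$ has class $a$ for every
$a\in P(\Kb)$. It is defined over a finite Galois extension $K'/K$, say of
degree $e$. Let $D\in\chow^1(P\times_KY)$ be the push-forward of
$c_1(\mathcal P)$ along $(P\times_KY)_{K'}\to P\times_KY$. Then $D_{K'}$ is the
sum of the $e$ conjugates of $c_1(\mathcal P)$, and each conjugate of
$\mathcal P$ is again a Poincar\'e bundle. So the morphism $P\to P$,
$a\mapsto D_a$, is multiplication by $e$. Set
\[
Z=(\mathrm{id}_J\times f)_*(u\times\mathrm{id}_Y)^*D\ \in\
\chow^{n+1}(J\times_KX).
\]
For $a\in J(\cx)$ we have
\[
AJ(Z_a-Z_0)=AJ\big(f_*(e\,u(a))\big)=e\,q(u(a))=em\,a.
\]
By (F1), the homomorphism $a\mapsto AJ(Z_a-Z_0)$ from $J_\cx$ to
$J^{2n+1}(X_\cx)$ is given on rational first homology by
\[
Z_*:H^{2r-1}(J_\cx,\rat(r))=H_1(J_\cx,\rat)\longrightarrow V.
\]
Thus $Z_*$ is $em$ times the inclusion of $H_1(J_\cx,\rat)=V_f$ in $V$.

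Choose an ample class $\theta\in\chow^1(J)$ and put
$\Gamma=Z\cdot\mathrm{pr}_J^*\,\theta^{r-1}$. Then
$\Gamma_*(x)=Z_*(\theta^{r-1}\cup x)$. This proves the proposition, because cup
product with $\theta^{r-1}$ is an isomorphism
$H^1(J_\cx,\rat(1))\to H^{2r-1}(J_\cx,\rat(r))$ by the hard Lefschetz theorem.
\end{proof}

\section{Proof of Theorem \ref{T:main}\,: Part III, the splitting}
\label{S:split}

It remains to find a Galois-stable complement to the image of $\Gamma_*$. The
point is that the usual polarization of $H^i(X_\cx,\rat)$ is built from an
ample class, which can be chosen over $K$.

\begin{pro}\label{P:split}
Let $U\subseteq H^i(X_\cx,\rat)$ be a sub-Hodge structure. If
$U_\ell:=U\otimes\rat_\ell\subseteq H^i(X_\Kb,\rat_\ell)$ is stable under
$\gal(K)$, then it has a $\gal(K)$-stable complement.
\end{pro}

\begin{proof}
Let $h$ be the class of an ample line bundle on $X$. Every
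$x\in H^i(X_\cx,\rat)$ has a unique Lefschetz decomposition $x=\sum_jh^jx_j$,
where $\max(0,i-d)\le j\le i/2$ and $x_j$ is primitive of degree $i-2j$. Define
\begin{equation}\label{E:Q}
Q(x,y)=\sum_j(-1)^j\int_{X_\cx}h^{d-i+2j}\,x_j\,y_j.
\end{equation}
Let $C$ be the Weil operator, which acts on $H^{a,b}$ by $(\sqrt{-1})^{a-b}$.
The Hodge--Riemann relations \cite[Thm.~6.32]{Voisin} say that
$(-1)^{i(i-1)/2}Q(Cx,x)>0$ for every nonzero real class $x$. Since $C$
preserves $U\otimes\mathbb R$, the form $Q$ is nondegenerate on $U$.

By (F3), the Lefschetz decomposition holds in $H^i(X_\Kb,\rat_\ell)$, and
\eqref{E:Q}, with the trace map in place of the integral, defines a pairing
\[
Q_\ell:H^i(X_\Kb,\rat_\ell)\times H^i(X_\Kb,\rat_\ell)\longrightarrow
\rat_\ell(-i)
\]
that is nondegenerate on $U_\ell$. The class $h\in H^2(X_\Kb,\rat_\ell(1))$ is
fixed by $\gal(K)$, so the maps
$x\mapsto x_j\in H^{i-2j}(X_\Kb,\rat_\ell(-j))$ are equivariant. Cup product
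and trace are equivariant too, and hence so is $Q_\ell$. The orthogonal
complement of $U_\ell$ for $Q_\ell$ is the required complement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Theorem~\ref{T:descent} gives the model $J$, its uniqueness, and the
equivariance of $AJ$. Let $\Gamma$ be the class of Proposition~\ref{P:corr},
and let $\ell$ be any prime. Tensoring with $\rat_\ell(-1)$ and applying (F3)
and Proposition~\ref{P:Pic}(b), we see that
\[
\Gamma_*:H^1(J_\Kb,\rat_\ell)\longrightarrow H^{2n+1}(X_\Kb,\rat_\ell(n))
\]
is injective with image $\coniveau^nH^{2n+1}(X_\Kb,\rat_\ell(n))$. It is
$\gal(K)$-equivariant because $\Gamma$ is defined over $K$. By
Proposition~\ref{P:split}, applied to $U=V_f(-n-1)$, its image has a
$\gal(K)$-stable complement, so the injection is split.
\end{proof}

\end{document}
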